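\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Supp}{\operatorname{Supp}}

\title[Negative Sasakian $5$-manifolds with prescribed torsion]
{On negative Sasakian structures on simply connected $5$-manifolds with prescribed torsion}
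\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyer and Galicki asked which finite groups occur as the torsion of $H_2(M,\ZZ)$ for a simply connected $5$-manifold $M$ with a negative Sasakian structure. We show that they are exactly the groups $A\oplus A$ with $A$ finite abelian. More precisely, if $A$ has $r$ generators and $g\geq 1$, then the simply connected spin $5$-manifold with $H_2=\ZZ^k\oplus A^{2g}$ is negative Sasakian for every $k\geq r-1$. This bound is optimal for every $r$. The examples are Seifert bundles over partial resolutions of explicit weighted hypersurfaces.

We deduce that every simply connected $5$-manifold with a positive Sasakian structure also has a negative one. All of these manifolds carry Lorentzian Sasaki--Einstein metrics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

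Sasakian manifolds are the odd-dimensional counterparts of projective manifolds. A Sasakian structure is called positive, null or negative when its basic first Chern class is so. These three types correspond to Fano, Calabi--Yau and canonically polarized orbifolds. In the negative case the transverse Aubin--Yau theorem always applies. Hence a negative Sasakian manifold carries a Sasaki $\eta$-Einstein metric, and also a Lorentzian Sasaki--Einstein metric \cite{BGM06}.

In dimension five one can hope to list the manifolds that carry such structures. By Smale \cite{Sma62} and Barden \cite{Bar65}, a closed simply connected $5$-manifold $M$ is determined by $H_2(M,\ZZ)$ and $w_2(M)$. Koll\'ar \cite{Kol05} proved that in the positive case the torsion of $H_2(M,\ZZ)$ belongs to a short list, and that in the null case it vanishes. Boyer and Galicki posed the problem of determining the torsion groups in the negative case \cite[Section~10.3]{BG08}.

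The negative examples known to us are as follows. Links of hypersurface singularities were studied in \cite{BGM06, Gom11}. Mu\~noz, Sch\"utt and Tralle \cite{MST22} proved that all connected sums of copies of $S^2\times S^3$ are negative Sasakian, and that so are all simply connected rational homology spheres with a positive Sasakian structure. Mu\~noz and Tralle \cite{MT22} determined the rational homology spheres that have a negative structure whose quotient surface is smooth.

Torsion comes from the branch curves of positive genus on the quotient surface, and two branch curves must be disjoint if their multiplicities have a common factor. A complicated torsion group together with a small Betti number therefore requires many disjoint irrational curves on a surface with little cohomology. Restrictions on such configurations are the source of the obstructions in \cite{MRT20, Mun20}.

In this paper we solve the problem of Boyer and Galicki, with an optimal bound on the Betti number. For a finite abelian group $A$, let $r(A)$ be its minimal number of generators. Let $t(A)$ be the maximum, over all primes $p$, of the number of exponents $i\geq 1$ for which $\ZZ/p^i$ is a direct summand of $A$. Thus $t(A)\leq r(A)$.

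\begin{thm}\label{thm: main}
Let $A$ be a finite abelian group, let $g\geq 1$, and let $M$ be a closed simply connected spin $5$-manifold with
\[
H_2(M,\ZZ)\cong \ZZ^k\oplus A^{2g}.
\]
If $k\geq r(A)-1$, then $M$ admits a negative Sasakian structure.
\end{thm}

Taking $g=1$, we obtain the answer to the problem.

\begin{cor}\label{cor: torsion}
A finite abelian group is the torsion of $H_2(M,\ZZ)$ for some closed simply connected negative Sasakian $5$-manifold $M$ if and only if it has the form $A\oplus A$. For each such group, all but finitely many of the closed simply connected spin $5$-manifolds with this torsion are negative Sasakian.
\end{cor}

By Koll\'ar \cite{Kol06}, the inequality $k\geq t(A)-1$ is necessary even for the existence of a circle action without fixed points. So the bound in Theorem~\ref{thm: main} cannot be lowered for $A=\ZZ/p\oplus\ZZ/p^2\oplus\dots\oplus\ZZ/p^r$. Whenever the two bounds agree we get a classification.

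\begin{cor}\label{cor: classification}
Let $M$ be a closed simply connected $5$-manifold with $H_2(M,\ZZ)\cong\ZZ^k\oplus A^{2g}$, where $g\geq1$ and $r(A)=t(A)$. The latter holds, for example, if no summand is repeated in the primary decomposition of $A$. Then the following are equivalent.
\begin{enumerate}
\item $M$ admits a negative Sasakian structure.
\item $M$ is spin and admits a smooth circle action without fixed points.
\item $M$ is spin and $k\geq t(A)-1$.
\end{enumerate}
\end{cor}

We can also remove the hypothesis $b_2=0$ from the theorem of \cite{MST22} on positive structures.

\begin{cor}\label{cor: positive}
Every closed simply connected $5$-manifold with a positive Sasakian structure admits a negative one. In particular, every closed simply connected Sasaki--Einstein $5$-manifold also carries a Lorentzian Sasaki--Einstein metric.
\end{cor}

To prove Theorem~\ref{thm: main} we set $n=2g+1$ and $r=r(A)$, and consider the surface
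\[
z^2+y^n=wx\prod_{i=2}^{r}(x-t_iw^q)^{2n}\quad\text{in}\quad \PP(1,q,2\nu,n\nu),
\]
where $q$ is an auxiliary prime and $\nu$ is determined by homogeneity. It has $r-1$ singular points that are cones over a curve of genus $g$. Resolving them gives a compactification $X$ of $\CC^2$ with $b_2(X)=r$, containing $r$ disjoint curves of genus $g$. We use these as branch curves. The prime $q$ is chosen so that the resulting orbifold is simply connected and its canonical circle bundle is a manifold. Larger Betti numbers are reached by inserting chains of rational branch curves.

\begin{rmk}
A Weierstrass family compactified in this manner, with $n=3$ and $q=11$, is studied by Alexeev, Liu and Sch\"utt \cite[Section~6]{ALS25}. Our computation of the two quotient singularities on $(w=0)$ is the same as theirs. The passage from orbifold surfaces to $5$-manifolds is due to Koll\'ar \cite{Kol05}, and rational branch curves were used to obtain negativity in \cite{MST22}.
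\end{rmk}

Finally, when each prime occurs with a single exponent, the ranks may vary freely from one prime to another.

\begin{thm}\label{thm: main2}
Let $M$ be a closed simply connected $5$-manifold with
\[
H_2(M,\ZZ)\cong\ZZ^k\oplus\bigoplus_{i=1}^s(\ZZ/m_i)^{2g_i},
\]
where the $m_i\geq 2$ are pairwise coprime, $g_i\geq 1$ and $k\geq 1$. Then $M$ admits a negative Sasakian structure if and only if it is spin.
\end{thm}

Sasakian structures on these manifolds, with no condition on the sign, were constructed in \cite{MT22}. We do not obtain a list of all negative Sasakian $5$-manifolds. In particular, for rational homology spheres our results cover only the groups $(\ZZ/m)^{2g}$.

\medskip

\noindent{\bf Notation and Conventions.} Varieties are defined over $\CC$, and manifolds are closed and connected. We write $A^j$ for the direct sum of $j$ copies of $A$, and $\mu_j$ for the group of $j$-th roots of unity. The smooth locus of a surface $X$ is $X_\reg$. Numerical equivalence of $\QQ$-divisors is denoted by $\equiv$. A meridian of a curve is a small loop around it at a general point, joined to the base point by a path.

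\section{Preliminaries}

\subsection{Simply connected $5$-manifolds}
We refer to \cite{BG08} for Sasakian geometry. A Sasakian structure with contact form $\eta$ is \emph{negative} if its basic first Chern class is a negative multiple of the basic class of $d\eta$. In that case the first Chern class of the contact distribution vanishes in real cohomology. If $M$ is simply connected, then $H^2(M,\ZZ)$ is torsion free, so the integral class vanishes and $M$ is spin. The same applies to positive structures. Every Sasakian manifold has a circle action without fixed points, obtained by approximating the Reeb field inside the torus that it generates.

We use the following known results.

\begin{thm}\label{thm: known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Sma62})} Simply connected spin $5$-manifolds are classified up to diffeomorphism by $H_2(M,\ZZ)$. The groups that occur are $\ZZ^k\oplus A\oplus A$ with $k\geq0$ and $A$ finite abelian.
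\item \textup{(\cite{Kol06})} If a simply connected $5$-manifold with $H_2=\ZZ^k\oplus T$, where $T$ is finite, has a smooth circle action without fixed points, then $t(T)\leq k+1$.
\item \textup{(\cite{Kol05})} The torsion of $H_2$ of a simply connected positive Sasakian $5$-manifold is either zero or one of
\[
(\ZZ/m)^2,\ (\ZZ/5)^4,\ (\ZZ/4)^4,\ (\ZZ/3)^4,\ (\ZZ/3)^6,\ (\ZZ/3)^8,\ (\ZZ/2)^{2j}.
\]
\item \textup{(\cite{BGM06, MST22})} The sphere $S^5$ and all connected sums of copies of $S^2\times S^3$ admit negative Sasakian structures.
\end{enumerate}
\end{thm}

\subsection{Orbifold surfaces and circle bundles}
By an \emph{orbifold surface} we mean a normal projective surface $X$ with a divisor $\Delta=\sum_i(1-\frac1{m_i})D_i$, where $m_i\geq2$ are integers, satisfying the following condition. Near each point $p$, the surface $X$ is analytically isomorphic to $\CC^2/\Gamma_p$ for a finite group $\Gamma_p$ of diagonal matrices, and the quotient map ramifies in codimension one exactly over the $D_i$, with index $m_i$. We call $D_i$ a branch curve and $m_i$ its multiplicity.

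The group $\pi_1^\orb(X,\Delta)$ is the quotient of $\pi_1(X_\reg\setminus\Supp\Delta)$ by the relations $\gamma_i^{m_i}=1$, where $\gamma_i$ is a meridian of $D_i$.

\begin{defn}\label{defn: admissible}
An orbifold surface $(X,\Delta)$ with $X$ rational is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\det\colon\Gamma_p\to\CC^*$ is injective for every $p\in X$;
\item[(b)] $\pi_1^\orb(X,\Delta)=1$;
\item[(c)] $K_X+\Delta$ is ample.
\end{enumerate}
\end{defn}

Condition (a) implies that every $\Gamma_p$ is cyclic. Two local branches of $\Delta$ through one point then have coprime multiplicities, so each $D_i$ is smooth. Conversely, (a) holds at any smooth point of $X$ where $\Delta$ has normal crossings and its branches have coprime multiplicities.

\begin{prop}\label{prop: bundle}
Let $(X,\Delta)$ be admissible. Then the simply connected spin $5$-manifold with
\begin{equation}\label{eq: H2}
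H_2(M,\ZZ)\cong\ZZ^{b_2(X)-1}\oplus\bigoplus_i(\ZZ/m_i)^{2g(D_i)}
\end{equation}
admits a negative Sasakian structure.
\end{prop}

\begin{proof}
Let $\sX$ be the orbifold defined by $(X,\Delta)$. As $X$ is rational with quotient singularities, $H^1(X,\sO_X)=H^2(X,\sO_X)=0$. The exponential sequence therefore identifies $\operatorname{Pic}(\sX)$ with the orbifold cohomology group $H^2(\sX,\ZZ)$. By (b) and the Hurewicz theorem, this is the free abelian group $\operatorname{Hom}(\pi_2(\sX),\ZZ)$. Write $K_\sX=L^{\otimes a}$ with $a>0$ and $L$ primitive. By (c), $L$ is ample.

By (a), each local group acts faithfully on the fibre of $K_\sX$, and hence on that of $L$. So the unit circle bundle $M$ of $L^{-1}$ is a smooth manifold. It carries a Sasakian structure whose transverse K\"ahler class is a positive multiple of $c_1(L)$; see \cite[Chapter~7]{BG08}. This structure is negative because $c_1(\sX)=-a\,c_1(L)$.

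In the exact sequence
\[
\pi_2(\sX)\longrightarrow\ZZ\longrightarrow\pi_1(M)\longrightarrow\pi_1^\orb(X,\Delta)=1
\]
the first map is evaluation of $c_1(L^{-1})$. It is onto because $L$ is primitive. Thus $M$ is simply connected, and therefore spin. Formula \eqref{eq: H2} is Koll\'ar's computation of the homology of a smooth Seifert bundle with $H_1(M,\ZZ)=0$ over an orbifold surface with cyclic local groups \cite[Theorem~5.7]{Kol05}. By Theorem~\ref{thm: known}~(i), it determines $M$.
\end{proof}

\subsection{Raising the second Betti number}
Rational branch curves contribute no torsion to \eqref{eq: H2}. The next lemma uses them to increase $b_2$ while keeping the orbifold canonical class ample.

\begin{lem}\label{lem: raise}
Let $(X,\Delta_0)$ be an orbifold surface with $X$ rational. Let $R_1,\dots,R_h$, $h\geq2$, be distinct rational curves not contained in $\Supp\Delta_0$. Assume the following.
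\begin{enumerate}
\item $N:=K_X+\Delta_0+\sum_aR_a$ is ample.
\item There is an infinite set $\sP$ of primes such that, for any distinct $\ell_1,\dots,\ell_h\in\sP$, the pair $\bigl(X,\Delta_0+\sum_a(1-\frac1{\ell_a})R_a\bigr)$ is an orbifold surface satisfying \textup{(a)} and \textup{(b)} of Definition~\ref{defn: admissible}.
\item $R_1$ and $R_2$ meet transversally at a smooth point $o\in X$.
\end{enumerate}
Then for every $j\geq0$ there is an admissible $(X',\Delta')$ with $b_2(X')=b_2(X)+j$ whose irrational branch curves have the same genera and multiplicities as those of $\Delta_0$.
\end{lem}

\begin{proof}
By (ii), the point $o$ lies neither on $\Supp\Delta_0$ nor on any other $R_a$. Let $\rho\colon X'\to X$ be a composition of $j$ blow-ups, each centred at a node of the reduced total transform of $R_1+R_2$ lying over $o$. Let $G_1,\dots,G_j$ be the exceptional curves, and mark strict transforms by a prime. Then
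\[
K_{X'}+\Delta_0'+\sum_aR_a'+\sum_iG_i=\rho^*N.
\]

Since $N$ is ample, there are $\delta_i>0$ such that $\rho^*N-\sum\delta_iG_i$ is ample. Ampleness is an open condition, so for some $\epsilon>0$ we may replace each $\delta_i$ by any number in $[\delta_i/(1+\epsilon),\delta_i]$. Since $\rho^*N$ is nef, we may also divide all these numbers by any $\lambda\geq1$. For large $\lambda$, the prime number theorem provides distinct primes $p_i\in[\lambda/\delta_i,(1+\epsilon)\lambda/\delta_i]$. Then $\rho^*N-\sum_i\frac1{p_i}G_i$ is ample.

Now take distinct $\ell_a\in\sP$, different from the $p_i$, and set
\[
\Delta'=\Delta_0'+\sum_a\Bigl(1-\frac1{\ell_a}\Bigr)R_a'+\sum_i\Bigl(1-\frac1{p_i}\Bigr)G_i.
\]
If the $\ell_a$ are large enough, then
\[
K_{X'}+\Delta'=\rho^*N-\sum_i\frac1{p_i}G_i-\sum_a\frac1{\ell_a}R_a'
\]
is ample. Over $o$, the divisor $\Delta'$ has normal crossings and its multiplicities are distinct primes, so (a) holds there. It holds elsewhere by (ii). Finally, $X'_\reg\setminus\Supp\Delta'$ is the complement of $\Supp\Delta_0\cup\bigcup R_a$ in $X_\reg$. Hence $\pi_1^\orb(X',\Delta')$ is a quotient of the orbifold fundamental group in (ii), which is trivial.
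\end{proof}

\section{A weighted hypersurface with $r-1$ cone singularities}\label{sec: surface}

Fix integers $g\geq1$, $r\geq1$ and $m_1,\dots,m_r\geq2$, and put $n=2g+1$. We first choose the weights.

\begin{lem}\label{lem: weights}
There is an integer $e\geq3$ such that the numbers
\[
q=2ne-1,\qquad \nu=e+(r-1)q
\]
have the following properties: $q$ is a prime not dividing $m_1$, and $\gcd(\nu,q+m_1)=1$.
\end{lem}

\begin{proof}
Put $b=2n(r-1)+1$. For every $e$ we have
\begin{equation}\label{eq: weights}
\nu=be-(r-1),\qquad 2n\nu=bq+1.
\end{equation}
A common divisor of $\nu$ and $q+m_1$ divides
\[
d:=b(q+m_1)-2n\nu=bm_1-1,
\]
a positive integer independent of $e$. So it suffices to make $\nu$ prime to $d$.

Let $p$ be a prime factor of $d$. Since $p\nmid b$, exactly one class of $e$ modulo $p$ gives $p\mid\nu$. At most one class gives $p\mid q$, and none does if $p=2$. So some class avoids both. By the Chinese remainder theorem, there is an $e_0$ such that $\nu$ and $q$ are prime to $d$ whenever $e\equiv e_0\pmod d$. The corresponding values of $q$ form a residue class modulo $2nd$ that is prime to $2nd$. By Dirichlet's theorem it contains arbitrarily large primes.
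\end{proof}

\begin{nota}\label{nota: X}
Take $e,q,\nu$ as in Lemma~\ref{lem: weights}, and distinct $t_1,\dots,t_r\in\CC^*$. Set
\[
\varphi=\prod_{i=2}^r(x-t_iw^q),\qquad
X_0=(z^2+y^n=wx\varphi^{2n})\subset\PP(1,q,2\nu,n\nu),
\]
where the coordinates are $w,x,y,z$ in this order. By \eqref{eq: weights}, the equation is homogeneous of degree $2n\nu$, and $q$ is prime to $2n\nu$.

Let $\pi\colon X\to X_0$ be the weighted blow-up of the points $O_i=(1:t_i:0:0)$, $2\leq i\leq r$, with weights $(1,2,n)$ on the affine coordinates $(x-t_i,y,z)$. We use the following curves on $X$:
\begin{itemize}
\item $D_i$, for $i\geq2$, is the exceptional curve over $O_i$;
\item $E_i$, for $i\geq2$, is the strict transform of $(x=t_iw^q)$;
\item $D_1$ is the curve $(x=t_1w^q)$, and $W$ is the curve $(w=0)$.
\end{itemize}
The curves $W$ and $E_i$ are reduced and irreducible, because $z^2+y^n$ is irreducible. Let $H$ be the pullback of the class of $\sO_{X_0}(1)$. Finally, define rational functions
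\[
u=\frac{y}{w^{2e}\varphi^2},\qquad v=\frac{z}{w^{ne}\varphi^n},\qquad f=\frac{x}{w^q}.
\]
The equation of $X_0$ says that $f=v^2+u^n$.
\end{nota}

\begin{prop}\label{prop: geometry}
With Notation~\ref{nota: X}, the following holds.
\begin{enumerate}
\item The singular points of $X$ are $P=(w=x=0)$ and $Q=(0:1:0:0)$. At $P$ the surface is $\CC^2_{w,x}/\mu_\nu$ with weights $(1,q)$. At $Q$ it is $\CC^2_{y,z}/\mu_q$ with weights $(2,n)$.
\item The functions $(u,v)$ identify $U:=X\setminus(W\cup E_2\cup\dots\cup E_r)$ with $\CC^2$. In particular $X$ is rational, and $b_2(X)=r$.
\item The curves $D_1,\dots,D_r$ are smooth, of genus $g$, and pairwise disjoint, with $D_i\cap U=(f=t_i)$. None of them contains $Q$, and only $D_1$ contains $P$.
\item We have $H^2=\frac1{q\nu}$, $W\equiv H$ and $D_1\equiv qH$. For $i\geq2$ we have $H\cdot D_i=0$, $D_i^2=-1$ and $E_i\equiv qH-D_i$. Moreover
\[
K_X\equiv\bigl((n-2)\nu-1-q\bigr)H-(n-2)\sum_{i\geq2}D_i.
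\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) In the chart $w=1$, the singular points of $X_0$ are those where $y=z=0$ and $x$ is a multiple root of $x\varphi^{2n}$. These are the $O_i$. Near $O_i$ the equation is $z^2+y^n=s^{2n}\theta(s)$, where $s=x-t_i$ and $\theta(0)\neq0$. Substitute $(s,y,z)=(\lambda\bar s,\lambda^2\bar y,\lambda^n\bar z)$. A neighbourhood of $D_i$ in $X$ is then a neighbourhood of $(\lambda=0)$ in the quotient of
\begin{equation}\label{eq: blowup}
\bigl(\bar z^2+\bar y^n=\bar s^{2n}\theta(\lambda\bar s)\bigr)\setminus(\bar s=\bar y=\bar z=0)
\end{equation}
by $\CC^*$, acting on $(\lambda,\bar s,\bar y,\bar z)$ with weights $(-1,1,2,n)$. The hypersurface \eqref{eq: blowup} is smooth along $\lambda=0$. The action is free, since $\bar s=0$ forces $\bar y\bar z\neq0$ and $n$ is odd. So $X$ is smooth along $D_i$.

Next consider the punctured affine cone over $X_0$ along $w=0$. Where $x\neq0$, the derivative of the equation with respect to $w$ is nonzero. Where $x=0$, we have $yz\neq0$ and the derivative with respect to $z$ is nonzero. So the punctured cone is smooth along $w=0$. Since $\gcd(q,2n\nu)=1$, only the orbits over $P$ and $Q$ have nontrivial stabilizers, and these are $\mu_\nu$ and $\mu_q$. A slice at $P$ has coordinates $(w,x)$, of weights $(1,q)$. The slice $x=1$ at $Q$ has coordinates $(y,z)$, of weights $(2\nu,n\nu)$. These become $(2,n)$ after changing the generator of $\mu_q$.

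\medskip

(ii) Where $w\varphi\neq0$, the functions $(f,u,v)$ identify $X$ with the part of the surface $(f=v^2+u^n)\cong\CC^2$ on which $f\neq t_2,\dots,t_r$. In \eqref{eq: blowup} the curve $E_i$ is $(\bar s=0)$. On its complement we may set $\bar s=1$. There $\lambda=f-t_i$, and $\bar y,\bar z$ agree with $u,v$ up to functions of $f$ that are invertible at $t_i$. So the identification extends over $f=t_i$, and $U\cong\CC^2$.

As $\CC^2$ has trivial class group and only constant units, the class group of $X$ is freely generated by $W,E_2,\dots,E_r$. On a rational surface with quotient singularities, $b_2$ is the rank of the class group. Thus $b_2(X)=r$.

\medskip

(iii) By the proof of (ii), $D_i\cap U$ is the smooth curve $v^2+u^{2g+1}=t_i$, which has genus $g$. For $i\geq2$, the curve $D_i$ is smooth by \eqref{eq: blowup} and lies over $O_i$. The image of $D_1$ in $X_0$ misses the $O_i$ and meets $(w=0)$ only at $P$. There it is the image of a coordinate axis for the semi-invariant coordinates $(w,x-t_1w^q)$, so it is smooth.

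\medskip

(iv) We have $H^2=2n\nu/(q\cdot2\nu\cdot n\nu)=1/(q\nu)$. For $i\geq 2$, the curve $D_i$ has degree $2n$ in $\PP(1,2,n)$ and normal bundle $\sO(-1)$, so $D_i^2=-1$. Since $s=\lambda\bar s$, the divisor of $x-t_iw^q$ on $X$ is $D_i+E_i$. By (i), the $\CC^*$-action on the affine cone is free in codimension one. Adjunction therefore gives
\[
K_{X_0}=\sO_{X_0}(2n\nu-1-q-2\nu-n\nu).
\]
The discrepancy of $D_i$ is $(1+2+n)-1-2n=2-n$.
\end{proof}

We need two rational curves on $X$. Choose $c_1,c_2\in\CC$ such that none of $c_1^n$, $c_2^2$ and $c_1^n+c_2^2$ equals any $t_i$. Let $R_1$ and $R_2$ be the closures in $X$ of the lines $(u=c_1)$ and $(v=c_2)$ in $U$. By this choice, $\sum_iD_i+R_1+R_2$ has simple normal crossings on $U$.

\begin{lem}\label{lem: lines}
We have $R_1\setminus U=R_2\setminus U=\{Q\}$. In suitable coordinates of weights $(2,n)$ at $Q$, the curves $R_1$ and $R_2$ are the images of the two axes. Moreover
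\[
R_1+R_2\equiv(n+2)\Bigl(\nu H-\sum_{i\geq2}D_i\Bigr).
\]
\end{lem}

\begin{proof}
The forms $y'=y-c_1w^{2e}\varphi^2$ and $z'=z-c_2w^{ne}\varphi^n$ vanish on $R_1$ and $R_2$ respectively. At a point of $X_0$ where $w\varphi=0$, the vanishing of either form implies $y=z=0$. So the point is $Q$ or some $O_i$. In \eqref{eq: blowup}, the curve $R_1$ satisfies an equation $\bar y=\bar s^2\psi$ with $\psi$ regular. Hence it misses $(\bar s=0)$, where $\bar y\neq0$. The same argument with $\bar z$ applies to $R_2$. This proves the first assertion.

On the slice $x=1$ at $Q$, the function $w$ is a unit times $z^2+y^n$, so it vanishes to order two. Thus $(y',z')$ are local coordinates with the same weights as $(y,z)$.

Finally, the polar divisors of $u-c_1$ and $v-c_2$ are $2B$ and $nB$, where
\[
B=eW+\sum_{i\geq2}E_i\equiv\nu H-\sum_{i\geq2}D_i.\qedhere
\]
\end{proof}

\section{The manifolds with torsion $A^{2g}$}\label{sec: main}

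Keep the notation of Section~\ref{sec: surface}, and set
\[
\Delta_0=\sum_{i=1}^r\Bigl(1-\frac1{m_i}\Bigr)D_i.
\]
Let $\sP$ be the set of primes that are congruent to $1$ modulo $q$ and do not divide $2ne\,m_1\cdots m_r$. It is infinite by Dirichlet's theorem. For distinct $\ell_1,\ell_2\in\sP$, put
\[
\Delta=\Delta_0+\Bigl(1-\frac1{\ell_1}\Bigr)R_1+\Bigl(1-\frac1{\ell_2}\Bigr)R_2.
\]
By Proposition~\ref{prop: geometry} and Lemma~\ref{lem: lines}, both $(X,\Delta_0)$ and $(X,\Delta)$ are orbifold surfaces. We now check the hypotheses of Lemma~\ref{lem: raise}.

\subsection{Ampleness and the local groups}

\begin{prop}\label{prop: ample}
The divisor $N=K_X+\Delta_0+R_1+R_2$ is ample.
\end{prop}

\begin{proof}
By Proposition~\ref{prop: geometry}~(iv) and Lemma~\ref{lem: lines},
\[
N\equiv\kappa H-\sum_{i\geq2}a_iD_i,\qquad
\kappa=2n\nu-1-\frac q{m_1},\quad a_i=2n-1+\frac1{m_i}.
\]
By \eqref{eq: weights}, $\kappa=q\bigl(2n(r-1)+1-\frac1{m_1}\bigr)>0$. Substituting $D_i\equiv qH-E_i$ gives
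\begin{equation}\label{eq: effective}
N\equiv q\sum_{i=1}^r\Bigl(1-\frac1{m_i}\Bigr)W+\sum_{i\geq2}a_iE_i.
\end{equation}
The right-hand side is effective with support $X\setminus U$. Since $U$ is affine, every complete curve meets this support. So $N$ is positive on every irreducible curve other than $W$ and the $E_i$.

We have $N\cdot W=\kappa/(q\nu)>0$. If $r\geq2$, then $\nu\geq q+e>q+2$, and hence
\[
N\cdot E_i=\frac\kappa\nu-a_i
=1-\frac1{m_i}-\frac{1+q/m_1}{\nu}
\geq\frac12-\frac{q+2}{2\nu}>0.
\]
Now \eqref{eq: effective} also gives $N^2>0$, and the Nakai--Moishezon criterion applies.
\end{proof}

\begin{prop}\label{prop: local}
The determinant is injective on every local group of $(X,\Delta)$.
\end{prop}

\begin{proof}
On $X_\reg$, the divisor $\Delta$ has normal crossings, and branch curves that meet have coprime multiplicities. It remains to consider $P$ and $Q$.

The only branch curve through $P$ is $D_1$. The orbifold chart has coordinates $w$ and $(x-t_1w^q)^{1/m_1}$, so
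\[
\Gamma_P=\{\operatorname{diag}(\alpha,\beta)\mid\alpha^\nu=1,\ \beta^{m_1}=\alpha^q\}.
\]
If $\alpha\beta=1$, then $\alpha^{q+m_1}=1$. By Lemma~\ref{lem: weights}, this forces $\alpha=\beta=1$.

At $Q$ the chart has coordinates $(y')^{1/\ell_1}$ and $(z')^{1/\ell_2}$. Since $\ell_1$ and $\ell_2$ are congruent to $1$ modulo $q$,
\[
\Gamma_Q=\{\operatorname{diag}(\theta_1\zeta^2,\theta_2\zeta^n)\mid
\theta_1\in\mu_{\ell_1},\ \theta_2\in\mu_{\ell_2},\ \zeta\in\mu_q\}.
\]
The determinant is $\theta_1\theta_2\zeta^{n+2}$. It is injective because $\ell_1,\ell_2,q$ are distinct primes and $q\geq6n-1>n+2$.
\end{proof}

\subsection{The orbifold fundamental group}
We begin with a standard consequence of the Zariski--van Kampen method.

\begin{lem}\label{lem: central}
Let $F\in\CC[u,v]$ be monic in $v$, and suppose that $F(c,v)$ has no multiple root. Then a meridian of the line $(u=c)$ is central in the fundamental group of $V=\CC^2\setminus\bigl((u-c)F=0\bigr)$.
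\end{lem}

\begin{proof}
Let $Z\subset\CC$ be the finite set of zeros of the discriminant of $F$ with respect to $v$. Then $c\notin Z$, and $u\colon\CC^2\setminus(F=0)\to\CC$ is a fibre bundle with connected fibre over $\CC\setminus Z$. As $F$ is monic, this map has a continuous section $\sigma$ over all of $\CC$, obtained by taking $v$ large and real.

Place the base point on $\sigma$, over a point near $c$. The group $\pi_1(V)$ is generated by the fundamental group of the fibre and by $\sigma_*\pi_1(\CC\setminus(Z\cup\{c\}))$. Since $\sigma$ extends over $Z$, the second subgroup is generated by the lift $\gamma$ of a small loop around $c$, which is a meridian of $(u=c)$. The bundle is trivial over a disc around $c$, so $\gamma$ commutes with the fundamental group of the fibre.
\end{proof}

\begin{prop}\label{prop: pi1}
The group $G=\pi_1^\orb(X,\Delta)$ is trivial.
\end{prop}

\begin{proof}
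Put $D=\bigcup_iD_i$ and $V=U\setminus(D\cup R_1\cup R_2)$. The group $G$ is a quotient of $\pi_1(V)$. Meridians of $W$ and of the $E_i$ are trivial in $G$, since these are not branch curves.

Let $\rho_1,\rho_2$ be meridians of $R_1,R_2$. Lemma~\ref{lem: central}, applied to $(v-c_2)\prod_i(f-t_i)$, shows that $\rho_1$ is central in $\pi_1(V)$. Exchanging the roles of $u$ and $v$ shows the same for $\rho_2$.

We claim that $\overline G=G/\langle\rho_1,\rho_2\rangle$ is trivial. It is a quotient of $\pi_1(U\setminus D)$. The weighted homogeneous polynomial $f=v^2+u^n$ is a fibre bundle with connected fibre over $\CC^*$. The preimage of a small disc around $0$ is contractible, by weighted scaling. This preimage contains a whole smooth fibre and a lift of a loop around $0$. It follows that $f$ induces an isomorphism
\[
\pi_1(U\setminus D)\cong\pi_1(\CC\setminus\{t_1,\dots,t_r\}).
\]
Let $\gamma_1,\dots,\gamma_r$ be standard free generators, so that $\gamma_i$ corresponds to a meridian of $D_i$.

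For $i\geq2$, the function $f-t_i$ vanishes to order one along $E_i$. So a meridian of $E_i$ is conjugate to $\gamma_i$, and $\gamma_i=1$ in $\overline G$. Along $W$, the function $f$ has a pole of order $q$. So a meridian of $W$ is conjugate to $(\gamma_1\cdots\gamma_r)^{-q}$, and $\gamma_1^q=1$ in $\overline G$. As $\gamma_1^{m_1}=1$ and $q\nmid m_1$, the claim follows.

Thus $G$ is an abelian group generated by $\rho_1$ and $\rho_2$, with $\rho_1^{\ell_1}=\rho_2^{\ell_2}=1$. Meridians of the $D_i$ are trivial in $G$, because $m_i$ is prime to $\ell_1\ell_2$. The class of a loop in $H_1(V,\ZZ)$ is given by the winding numbers of the functions $f-t_i$, $u-c_1$ and $v-c_2$. Along $W$ the last two have poles of orders $2e$ and $ne$. A meridian of $W$ therefore gives the relation $\rho_1^{2e}\rho_2^{ne}=1$. Since $\ell_1$ and $\ell_2$ are distinct primes not dividing $2ne$, we get $\rho_1=\rho_2=1$.
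\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The case $A=0$ is Theorem~\ref{thm: known}~(iv). Otherwise write $A=\bigoplus_{i=1}^r\ZZ/m_i$ with $r=r(A)$ and $m_i\geq2$, and construct $X$, $\Delta_0$, $R_1$, $R_2$ as above. The curves $R_1$ and $R_2$ meet transversally at $(c_1,c_2)\in U$. The other hypotheses of Lemma~\ref{lem: raise} hold by Propositions~\ref{prop: ample}, \ref{prop: local} and~\ref{prop: pi1}.

Apply that lemma with $j=k-r+1\geq0$. It gives an admissible orbifold surface with $b_2=k+1$, whose irrational branch curves have genus $g$ and multiplicities $m_1,\dots,m_r$. Proposition~\ref{prop: bundle} completes the proof.
\end{proof}

\begin{proof}[Proofs of Corollaries~\ref{cor: torsion}, \ref{cor: classification} and~\ref{cor: positive}]
A simply connected negative Sasakian $5$-manifold is spin, so its torsion has the form $A\oplus A$ by Theorem~\ref{thm: known}~(i). Conversely, Theorem~\ref{thm: main} with $g=1$ applies to all spin manifolds with this torsion, except for the finitely many with $k<r(A)-1$. This proves Corollary~\ref{cor: torsion}.

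In Corollary~\ref{cor: classification}, the implication (i)$\Rightarrow$(ii) was recalled before Theorem~\ref{thm: known}. Since $t(A^{2g})=t(A)$, the implication (ii)$\Rightarrow$(iii) is Theorem~\ref{thm: known}~(ii). The implication (iii)$\Rightarrow$(i) is Theorem~\ref{thm: main}.

A simply connected positive Sasakian $5$-manifold is spin. By Theorem~\ref{thm: known}~(iii), its torsion has the form $A^{2g}$ with $A$ cyclic. So Theorem~\ref{thm: main} applies for every $k\geq0$. Sasaki--Einstein structures are positive, and negative structures yield Lorentzian Sasaki--Einstein metrics by \cite{BGM06}. This proves Corollary~\ref{cor: positive}.
\end{proof}

\begin{rmk}
For $g=1$ and $(m_1,m_2)=(2,4)$ we may take $e=3$, $q=17$ and $\nu=20$. The surface
\[
z^2+y^3=wx(x-w^{17})^6\quad\text{in}\quad\PP(1,17,40,60)
\]
has one simple elliptic singularity. It yields a negative Sasakian structure on the spin manifold with $H_2=\ZZ\oplus(\ZZ/2)^2\oplus(\ZZ/4)^2$. No simply connected rational homology sphere with this torsion is Sasakian, by Theorem~\ref{thm: known}~(ii).
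\end{rmk}

\section{The manifolds with pairwise coprime torsion orders}\label{sec: coprime}

When the multiplicities are pairwise coprime, the branch curves are allowed to meet, and we can work on a Hirzebruch surface.

\begin{proof}[Proof of Theorem~\ref{thm: main2}]
We have seen that the spin condition is necessary. Assume that $M$ is spin. At most one $m_i$ is even. If there is one, choose $\varepsilon\in\{0,1\}$ of the same parity as the corresponding $g_i$. Otherwise put $\varepsilon=0$.

Let $X=\FF_\varepsilon$, with fibre class $F$ and a section $C$ such that $C^2=-\varepsilon$. Then $K_X=-2C-(2+\varepsilon)F$. A class $aC+bF$ is very ample if $a>0$ and $b>a\varepsilon$. Choose general members
\[
D_i\in|2C+(g_i+1+\varepsilon)F|,\qquad R_1,R_2,R_3\in|C+(1+\varepsilon)F|.
\]
These systems are very ample, so the curves are smooth and irreducible, and their union has normal crossings. By adjunction, $D_i$ has genus $g_i$ and the $R_a$ are rational. Set $\Delta_0=\sum_i(1-\frac1{m_i})D_i$. Then
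\[
K_X+\Delta_0+R_1+R_2+R_3\equiv C+(1+2\varepsilon)F+\Delta_0
\]
is ample, and $R_1\cdot R_2>0$.

Let $\sP$ be the set of primes dividing no $m_i$. Give the $R_a$ distinct multiplicities $\ell_a\in\sP$, and let $\Delta$ be the resulting divisor. All multiplicities are pairwise coprime, so condition (a) of Definition~\ref{defn: admissible} holds.

To check (b) we use a theorem of Nori \cite[Proposition~3.27]{Nor83}. It implies that on a simply connected smooth projective surface, the complement of a normal crossing union of smooth curves of positive self-intersection has abelian fundamental group. Therefore $\pi_1^\orb(X,\Delta)$ is the cokernel of the map
\[
H_2(X,\ZZ)\longrightarrow\bigoplus_i\ZZ/m_i\oplus\bigoplus_a\ZZ/\ell_a
\]
given by intersection with the branch curves. Each prime divides at most one multiplicity, and the intersection form is unimodular. So the map is onto provided that no branch curve has class divisible by a prime factor of its multiplicity.

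The classes of the $R_a$ are primitive. The class of $D_i$ is divisible by no odd prime. If $m_i$ is even, then $g_i+1+\varepsilon$ is odd, so this class is not divisible by $2$ either. Thus (b) holds.

Since $b_2(X)=2$, the theorem follows from Lemma~\ref{lem: raise} with $j=k-1$ and Proposition~\ref{prop: bundle}.
\end{proof}

\end{document}
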